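\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Wel}{\mathsf{Wel}}
\newcommand{\vm}{\bm{m}}
\newcommand{\vx}{\bm{x}}

\title{A Short Proof of Tight Inapproximability for Welfare-Maximizing Autobidding Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anagnostides, Gemp, Piliouras, and Spendlove (2026) proved that, in second-price auctions with return-on-spend constraints, the welfare-optimal autobidding equilibrium is $\NP$-hard to approximate within a factor $2-\epsilon$. Their proof starts from gap label cover and assembles a network of logic gates. We prove the same theorem, and its decision version, by a direct reduction from \textsc{3SAT} that needs neither the PCP theorem nor any gates. The instance has one autobidder per literal, one item per variable and per clause, two further autobidders, and two further items. A satisfiable formula yields a fully efficient equilibrium, while an unsatisfiable one makes every equilibrium lose almost half of the optimal welfare. With different values for one item, the reduction also shows that revenue is $\NP$-hard to approximate within any polynomial factor. Polynomial hardness was previously known only under the projection games conjecture.
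\end{abstract}

\section{Introduction}

Much of the bidding in online advertising is delegated to automated agents, each of which maximizes the value that its advertiser obtains subject to a constraint on spending~\citep{survey}. A market of such agents may have many equilibria, of very different quality. Under second-price auctions, each of them attains at least half of the optimal welfare~\citep{ABM}, and one would like to select an equilibrium that does better.

\citet{LT} showed that finding the best equilibrium is $\mathsf{APX}$-hard. \citet{AGPS} then determined the threshold: no constant factor below $2$ is achievable in polynomial time unless $\mathsf{P}=\NP$. Their argument, the only one we know of, imports its gap from label cover, and hence from the PCP theorem~\citep{ALMSS} and parallel repetition~\citep{Raz}. In this paper we show that the market can create the gap by itself.

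\paragraph{Background} There are $n$ autobidders and $k$ divisible items, each sold in its own second-price auction. Autobidder $i$ has value $v_{ij}\ge0$ for item $j$. It chooses one multiplier $m_i$, between $1$ and a cap $M$, and bids $m_iv_{ij}$ on every item $j$.

\paragraph{RoS constraint} The \emph{return-on-spend (RoS)} constraint forbids an autobidder to pay more in total than the value it receives. In an \emph{autobidding equilibrium} (Definition~\ref{def:eq}), all these constraints hold, and an autobidder whose constraint is slack bids at the cap. We use no budgets and no reserve prices.

\subsection{Our results}

Our main contribution is an elementary proof of the next two theorems.

\begin{theorem}[\citealp{AGPS}, Theorem~1.1]\label{thm:welfare}
Fix $\epsilon\in(0,1]$. Finding an autobidding equilibrium whose welfare is within a factor $2-\epsilon$ of that of the best equilibrium is $\NP$-hard.
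\end{theorem}

\begin{theorem}[\citealp{AGPS}, Theorem~1.2]\label{thm:decision}
Fix $\epsilon\in(0,1/2]$. It is $\NP$-hard to tell whether some autobidding equilibrium has at least $1/2+\epsilon$ times the welfare of the optimal allocation.
\end{theorem}

The ranges cover every $\epsilon$ for which the problems make sense. As in the original proof, the cap $M$ is a constant that depends only on $\epsilon$, and the hard instances have an equilibrium that is easy to write down. The values can be taken from $\{0,1,2,M\}$ (Remark~\ref{rem:values}). We also recover the hardness of improving on the worst equilibrium.

\begin{corollary}[cf.~\citealp{AGPS}, Corollary~1.3]\label{cor:nontrivial}
Fix $\epsilon\in(0,1)$. It is $\NP$-hard to tell whether some autobidding equilibrium has at least $1+\epsilon$ times the welfare of the worst equilibrium.
\end{corollary}

For revenue, \citet{AGPS} obtained hardness within a factor $\log^{\Omega(1)}(nk)$, and within some polynomial factor under the projection games conjecture of~\citet{Mos}. Our reduction gives the exact threshold in terms of the cap, with no conjecture.

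\begin{theorem}\label{thm:revenue}
Fix an integer cap $M\ge2$ and a rational $\epsilon\in(0,1]$. Every autobidding equilibrium has revenue within a factor $M$ of that of the best equilibrium, and achieving a factor $M-\epsilon$ is $\NP$-hard. When the cap is part of the input, achieving a factor $(nk)^d$ is $\NP$-hard for every constant $d$.
\end{theorem}

Like the theorems we reprove, all of these statements concern exact equilibria. We make no claims about approximate equilibria, or about the separate results of \citet{AGPS} on ML advice and learning dynamics.

\subsection{Technical approach}

The reduction of \citet{AGPS} encodes label cover with a label assignment gadget, \textsf{NAND} and \textsf{NOT} gadgets, simulated reserve prices, and a lemma for composing them. Each violated constraint then causes its own small loss of welfare. This is why a large fraction of the constraints must be violated, and why a gap problem is needed.

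We instead let a single violated clause cause the entire loss. Almost all of the welfare lies in two items: $f$, which belongs with an autobidder $A$, and $h$, which belongs with an autobidder $B$. Each of the two bids on the other's item. If $B$'s multiplier is high, then $f$ is expensive and $A$ has nothing left to spend. If $B$'s multiplier is low, then $f$ is cheap, and $A$ uses the savings to take $h$, which it hardly values.

The formula decides whether the first state is possible. Autobidder $A$ also buys one small item per clause, and an unsatisfied clause leaves it with a surplus. However small that surplus is, $A$ must either bid at the cap, which prices $B$ out of $h$, or spend the surplus on $h$. The two can share $h$ only if $B$'s multiplier is $1$. But then $f$ is so cheap that even all of $h$ would not exhaust $A$'s surplus. Either way, $B$ loses $h$ entirely.

\subsection{Further related work}

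\paragraph{Origins of the ingredients} \citet{CKSS} proved $\NP$-hardness of optimizing over pacing equilibria with budgets, using a bidder for each literal, an item for each clause, and a single bidder interested in all clause items. \citet{LT} let literal bidders set the prices of clause items under RoS constraints. From \citet{AGPS} we take the encoding of \textsf{True} by the cap, the use of a commonly valued item to rule out two high multipliers, the form of the clause items, and the incumbent whose item is captured by an autobidder with a surplus. That last interaction is the standard example showing that the bound of \citet{ABM} is tight. What we add is the feedback from $B$ to $A$ through the price of $f$, which lets one copy of this interaction test the whole formula.

\paragraph{Selecting good equilibria} Inapproximability without PCPs is familiar for Nash equilibria. Following \citet{GZ}, \citet{CS} built games that always have a poor equilibrium, and have a good one exactly when a formula is satisfiable. Our instances follow that pattern. The question of beating the worst equilibrium comes from \citet{BL}.

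\paragraph{Finding any equilibrium} In general, computing an autobidding equilibrium is $\mathsf{PPAD}$-hard even approximately~\citep{LT}, and the exact problem is $\mathsf{FIXP}$-complete~\citep{FHHH,HLY}. These results play no role in our proofs.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Welfare, revenue, and surplus} Let $x_{ij}$ be the fraction of item $j$ given to autobidder $i$, and let $p_j$ be the price of $j$. The \emph{welfare} is $\Wel(\vx)=\sum_{i,j}x_{ij}v_{ij}$, and the \emph{revenue} is $\sum_jp_j$. With no budgets and RoS targets normalized to $1$, this welfare equals the liquid welfare. The optimal allocation has welfare $\Wel^*=\sum_j\max_iv_{ij}$. We define the \emph{gain} of $i$ on $j$ and the \emph{surplus} of $i$ by
\[
u_{ij}=x_{ij}(v_{ij}-p_j)\qquad\text{and}\qquad U_i=\sum_j u_{ij}.
\]

\begin{definition}[Autobidding equilibrium; \citealp{LT}]\label{def:eq}
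Multipliers $\vm\in[1,M]^n$ and an allocation $\vx\in[0,1]^{n\times k}$ form an \emph{autobidding equilibrium} if they meet three conditions.
\begin{enumerate}[label=(E\arabic*)]
\item\label{auction} \emph{Second-price rule.} Each item $j$ is fully allocated among its highest bidders. If $x_{ij}>0$, then $p_j=\max_{i'\ne i}m_{i'}v_{i'j}$.
\item\label{ros} \emph{RoS constraint.} $U_i\ge0$ for every $i$.
\item\label{pacing} \emph{Maximal pacing.} $U_i=0$ for every $i$ with $m_i<M$.
\end{enumerate}
\end{definition}

Thus $p_j$ is the second-highest bid, counted with multiplicity. Since multipliers are at least $1$, a winner of $j$ pays a price of at least $v_{i'j}$ for every other autobidder $i'$. This gives the following fact.

\begin{claim}\label{claim:gain}
In an equilibrium, $u_{ij}\le0$ whenever another autobidder values $j$ at least as much as $i$ does.
\end{claim}

The only external result we rely on is the $\NP$-hardness of \textsc{3SAT}, the problem of deciding whether a formula in 3-CNF is satisfiable~\citep{Karp}.

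\section{Inapproximability of high-quality autobidding equilibria}\label{sec:main}

This section gives the reduction and derives the welfare and revenue gaps. The lemmas are verified in Appendix~\ref{app:proofs}.

\subsection{The instance}

Let $M\ge3$ be an integer, and let $\varphi$ be a 3-CNF formula with $r$ variables and $s$ clauses. Set
\[
L=r+sM.
\]
The instance $I(\varphi)$ has an autobidder for each of the $2r$ literals, and two more autobidders $A$ and $B$. It has an item for each variable, an item for each clause, and two more items $f$ and $h$. Table~\ref{tab:instance} lists the values.

\begin{table}[ht]
\centering
\caption{The instance $I(\varphi)$. Values that are not specified are $0$.}\label{tab:instance}
\medskip
\begin{tabular}{lcccc}
\toprule
 & Variable item $z$ & Clause item $c$ & Item $f$ & Item $h$\\
\midrule
Literal $\ell$ & $1$ if $\ell\in\{z,\neg z\}$ & $1$ if $\ell\in c$ & $0$ & $0$\\
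$A$ & $0$ & $M$ & $ML$ & $2L$\\
$B$ & $0$ & $0$ & $L$ & $ML$\\
\bottomrule
\end{tabular}
\end{table}

Every item receives a positive bid, so nobody wins any part of an item that it values at $0$. Adding up the largest value of each item gives
\[
\Wel^*=r+sM+2ML=(2M+1)L.
\]

\subsection{Completeness and soundness}

A satisfying assignment is encoded by putting the true literals at the cap. They then raise the price of every clause item to $A$'s full value.

\begin{lemma}[Completeness]\label{lem:complete}
If $\varphi$ is satisfiable, then $I(\varphi)$ has an equilibrium with welfare $\Wel^*$.
\end{lemma}

Conversely, $B$ cannot keep any part of $h$ unless the literals at the cap satisfy every clause.

\begin{lemma}[Soundness]\label{lem:sound}
If some equilibrium of $I(\varphi)$ has $x_{Bh}>0$, then $\varphi$ is satisfiable.
\end{lemma}

Finally, one equilibrium is available whatever the formula is, so we need no existence theorem.

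\begin{lemma}[Default equilibrium]\label{lem:default}
$I(\varphi)$ has an equilibrium with welfare $(M+3)L$, in which $m_A=M$ and all other multipliers are $1$.
\end{lemma}

\subsection{Putting everything together: the welfare gap}

If $\varphi$ is satisfiable, the best equilibrium has welfare $\Wel^*=(2M+1)L$ by Lemma~\ref{lem:complete}. If it is not, Lemma~\ref{lem:sound} shows that every equilibrium gives all of $h$ to $A$, and so has welfare at most $\Wel^*-(ML-2L)=(M+3)L$. For $M=\lceil5/\epsilon\rceil$, we have
\begin{equation}\label{eq:gap}
\frac{2M+1}{M+3}=2-\frac5{M+3}>2-\epsilon
\qquad\text{and}\qquad
\frac{M+3}{2M+1}=\frac12+\frac5{4M+2}<\frac12+\epsilon.
\end{equation}
By the first inequality, an equilibrium within a factor $2-\epsilon$ of the best one has welfare above $(M+3)L$ exactly when $\varphi$ is satisfiable. By the second, an equilibrium with welfare at least $(1/2+\epsilon)\Wel^*$ exists exactly when $\varphi$ is satisfiable. Since $I(\varphi)$ can be written down in polynomial time, this proves Theorems~\ref{thm:welfare} and~\ref{thm:decision}. Corollary~\ref{cor:nontrivial} needs one more observation, given in the appendix.

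\begin{remark}[Bounded values]\label{rem:values}
Split each of $f$ and $h$ into $L$ identical items, dividing their values by $L$. All values then lie in $\{0,1,2,M\}$. Copies of an item receive the same bids and so have the same price. Hence averaging the fractions over the copies turns an equilibrium of the new instance into one of $I(\varphi)$, and repeating the fractions on each copy does the reverse. Both maps preserve welfare.
\end{remark}

\subsection{Revenue}

For revenue, we make $h$ small, so that the price of $f$ dominates. Given $M\ge2$ and $\epsilon\in(0,1]$, put $\delta=\epsilon/(2M)$. Define $J(\varphi)$ by Table~\ref{tab:instance}, except that now
\[
v_{Ah}=1+\delta,\qquad v_{Bh}=M,\qquad L=M(r+s+M)/\delta.
\]

\begin{lemma}\label{lem:revenue}
$J(\varphi)$ has an equilibrium. If $\varphi$ is satisfiable, some equilibrium has revenue at least $ML$. Otherwise, every equilibrium has revenue at most $(1+2\delta)L$.
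\end{lemma}

Since $M/(1+2\delta)>M(1-2\delta)=M-\epsilon$, achieving a factor $M-\epsilon$ is $\NP$-hard. The dimensions $n=2r+2$ and $k=r+s+2$ do not depend on $M$, so we may also take $M=(nk)^d+1$ and $\epsilon=1$ for any positive integer $d$. This gives hardness within $(nk)^d$.

On the other hand, in any instance, the price of an item lies between its second-highest value and $M$ times that value. The revenues of any two equilibria are therefore within a factor $M$ of each other. This proves Theorem~\ref{thm:revenue}.

\section{Conclusions and future research}

The factor-$2$ barrier for welfare follows from \textsc{3SAT} alone, because two autobidders who set each other's prices can turn an arbitrarily small surplus into the loss of almost half of the welfare. Our analysis uses maximal pacing exactly, in order to detect a single unsatisfied clause. A natural question is whether a comparably short reduction handles equilibria whose constraints hold only up to a constant error, or the outcomes of learning dynamics.

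\appendix
\section{Omitted proofs}\label{app:proofs}

\subsection{Proofs for welfare}

\begin{proof}[Proof of Lemma~\ref{lem:complete} (completeness)]
Fix a satisfying assignment. Give multiplier $M$ to the true literals and to $B$, and multiplier $1$ to the false literals and to $A$. Allocate as follows.
\begin{itemize}
\item Each variable item goes to its true literal, at price $1$.
\item Each clause item goes to $A$, which ties with a true literal, at price $M$.
\item Item $f$ goes to $A$, which ties with $B$, at price $ML$.
\item Item $h$ goes to $B$, at price $2L$.
\end{itemize}
This respects \ref{auction}. Every surplus is zero except that of $B$, which is positive, and $B$ is at the cap. So \ref{ros} and \ref{pacing} hold. Each item goes to an autobidder who values it most, so the welfare is $\Wel^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound} (soundness)]
Consider an equilibrium with $x_{Bh}>0$.

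\emph{Step 1: $A$ has zero surplus.} By Claim~\ref{claim:gain}, $B$ has no positive gain outside $h$, so \ref{ros} forces $p_h\le ML$. Since $p_h=2Lm_A$, we get $m_A<M$. Hence $U_A=0$ by \ref{pacing}.

\emph{Step 2: every clause has a literal at the cap.} For a clause $c$, let $q_c=\max_{\ell\in c}m_\ell\le M$. Autobidder $A$ bids at least $M$ on $c$. If $q_c<M$, it wins all of $c$ at price $q_c$. If $q_c=M$, any fraction it wins is priced at its value. In both cases $u_{Ac}=M-q_c$. The same reasoning gives $u_{Af}=L(M-m_B)$. Therefore
\begin{equation}\label{eq:surplus}
0=U_A=\sum_c(M-q_c)+L(M-m_B)+u_{Ah},
\end{equation}
and every term other than $u_{Ah}$ is nonnegative.

Suppose that $x_{Ah}>0$. Then $A$ pays $B$'s bid, so $MLm_B=p_h\le ML$. This means that $m_B=1$ and $p_h=ML$. The last two terms of \eqref{eq:surplus} then add up to at least $L(M-1)-(ML-2L)=L>0$, a contradiction. So $u_{Ah}=0$, and \eqref{eq:surplus} gives $q_c=M$ for every clause $c$.

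\emph{Step 3: the literals at the cap are consistent.} Suppose that $m_z=m_{\neg z}=M$ for a variable $z$. Then item $z$ has price $M>1$, so a literal that wins part of it has a negative gain there. By Claim~\ref{claim:gain}, a literal has no positive gain on any item. This contradicts \ref{ros}.

By Step~3, some assignment makes all literals at the cap true. By Step~2, it satisfies $\varphi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:default} (default equilibrium)]
With these multipliers, $A$ wins each clause item at price $1$, item $f$ at price $L$, and item $h$ at price $ML$. Give each variable item to either of its literals, at price $1$. Then $A$ is at the cap with surplus $s(M-1)+L>0$, and every other surplus is zero. The welfare is $r+sM+ML+2L=(M+3)L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nontrivial}]
Take $M=\lceil5/(1-\epsilon)\rceil$. If $\varphi$ is satisfiable, Lemmas~\ref{lem:complete} and~\ref{lem:default} give two equilibria whose welfare ratio exceeds $1+\epsilon$, by \eqref{eq:gap} with $1-\epsilon$ in place of $\epsilon$.

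If $\varphi$ is unsatisfiable, $A$ wins $h$ in every equilibrium, so $m_A\ge M/2>1$. Then $A$ is the unique highest bidder on $f$ and on all clause items. Each variable item contributes $1$, so every equilibrium has welfare exactly $(M+3)L$.
\end{proof}

\subsection{Proof for revenue}

\begin{proof}[Proof of Lemma~\ref{lem:revenue}]
Note that $1<1+\delta<M$ and $L\ge1$. The multipliers and allocation of Lemma~\ref{lem:default} still form an equilibrium: $A$ outbids $B$ on $h$, and its loss there, $M-1-\delta$, is less than its gain $L(M-1)$ on $f$.

If $\varphi$ is satisfiable, the multipliers and allocation of Lemma~\ref{lem:complete} also form an equilibrium, in which $B$ pays $1+\delta<M$ for $h$. There, $p_f=ML$.

The proof of Lemma~\ref{lem:sound} uses the values of $h$ in two places. In Step~1, we now have $(1+\delta)m_A=p_h\le M$, so again $m_A<M$. In Step~2, $x_{Ah}>0$ now gives $Mm_B=p_h\le M$, so again $m_B=1$. The last two terms of \eqref{eq:surplus} then add up to at least $L(M-1)-(M-1-\delta)>0$, the same contradiction. So Lemma~\ref{lem:sound} holds for $J(\varphi)$.

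If $\varphi$ is unsatisfiable, it follows that $A$ wins $h$ in every equilibrium. Then $Mm_B\le(1+\delta)m_A\le(1+\delta)M$, and so $p_f=Lm_B\le(1+\delta)L$. Each variable or clause item has price at most $M$, and $p_h\le(1+\delta)M\le M^2$. The revenue is therefore at most
\[
(1+\delta)L+M(r+s+M)=(1+2\delta)L.\qedhere
\]
\end{proof}

\end{document}
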